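\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\trdeg}{\operatorname{tr.deg}}

\newenvironment{ProofOf}[1]{\par\noindent{\it Proof of #1.}}%
                       {\hspace*{\fill}\nobreak$\qed$\par\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
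\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Galois splitting fields of genus one curves]%
{Galois splitting fields of the generic genus one curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be the generic genus one curve of degree $n$, and let $q$ be a
power of a prime $p \ge 5$ that divides $n$. We show that a Galois
extension over which $C$ has a point either solves the modular equation
of level $p$ or has degree at least $2^{q-1}$. For prime $n \ge 29$ we
then prove that the least possible degree is $n^3(n^2-1)$, attained by
taking a fibre of the covering map. We also show that a soluble Galois
extension over which $C$ has a point, if there is one, has a Sylow
$p$-subgroup of order exponential in $q$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

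\begin{defn}
Fix an integer $n \ge 3$.
\begin{enumerate}
\item Let $H_n$ be the irreducible complex variety that parametrises
elliptic normal curves of degree $n$ in $\PP^{n-1}$, and put
$K = \C(H_n)$. The {\em generic genus one curve of degree $n$} is the
curve $C \subset \PP^{n-1}_K$ given by the generic point of $H_n$.
\item A {\em Galois splitting field} for $C$ is a finite Galois
extension $L/K$ such that $C(L) \ne \emptyset$.
\end{enumerate}
\end{defn}

There are two classical ways to find a point on $C$. One is to intersect
with a hyperplane, which gives a splitting field whose group is
contained in $S_n$. The other uses the covering map $\pi : C \to J$ to
the Jacobian, for which explicit formulae are given in \cite{An} when
$n \le 4$ and by Fisher \cite{F} when $n=5$. The fibre $\pi^{-1}(0)$
consists of the $n^2$ flexes of $C$, and these generate a splitting
field whose group is contained in
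\[ (\Z/n\Z)^2 \rtimes \SL_2(\Z/n\Z). \]
For large $n$ this group is much the smaller, but the field contains the
$n$-torsion of $J$. In particular for each prime $p \ge 5$ dividing $n$
it contains
\[ K_p = K\big(x(P) : 0 \ne P \in J[p]\big). \]
This is the splitting field of the modular equation of level $p$, and
has Galois group $\PSL_2(\F_p)$.

Both constructions can be carried out in radicals when $n \le 4$. It is
a well known problem to decide whether every genus one curve has a point
over a soluble extension. P\'al \cite{Pal} showed that curves of genus
$0$, $2$, $3$ and $4$ over any field have such points, and gave curves of
higher genus that do not. \c{C}iperiani and Wiles \cite{CW} found soluble
points on the genus one curves over $\Q$ that have points over every
$\Q_p$ and have semistable Jacobian. Rawson \cite{Ra} relates the
problem in genus at least $5$ to the Bombieri--Lang conjecture. For the
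generic genus one curve we have found no lower bound in the literature
for the degree of a Galois splitting field, soluble or not, beyond the
one that comes from the index.

Our main result says that avoiding the modular equation has an
exponential cost. We write $O_{p'}(G)$ for the largest normal subgroup
of $G$ of order prime to $p$.

\begin{thm}
\label{thm:main}
Let $p \ge 5$ be a prime dividing $n$, and let $q$ be the largest power
of $p$ dividing $n$. Let $L$ be a Galois splitting field for $C$, with
group $G$. Then either
\begin{enumerate}
\item $L$ contains $K_p$, or
\item $|G/O_{p'}(G)| \ge 2^{q-1}$.
\end{enumerate}
\end{thm}

When $n$ is a large prime we can determine the least degree exactly.

\begin{thm}
\label{thm:least}
Let $n = p \ge 29$ be prime. The least degree of a Galois splitting
field for $C$ is $p^3(p^2-1)$. It is attained by the field generated by
the flexes.
\end{thm}

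For soluble extensions the exponential growth must take place at the
prime $p$, however many roots of order prime to $p$ are extracted.

\begin{thm}
\label{thm:sol}
Let $p$ and $q$ be as in Theorem~\ref{thm:main}. If $L$ is a soluble
Galois splitting field for $C$ then the $p$-part of $[L:K]$ is at least
$2^{4(q-1)/13}$.
\end{thm}

These results fall short of solving the problem of soluble points: we do
not decide whether a field $L$ as in Theorem~\ref{thm:sol} exists. The
bounds are also too weak to be of interest when $n=5$.

The proofs rest on an inequality for varieties with a finite group
action. Let $\kbar$ be an algebraic closure of a rational function field
in one variable over $\C$. We call an abelian variety $B$ over $\kbar$
{\em totally degenerate} if it is the geometric generic fibre of a smooth
group scheme $\mathcal B \to U$, where $U$ is a smooth complex curve, and
the fibre over some point $o \in U$ is a torus. For example any power of
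an elliptic curve with non-constant $j$-invariant is totally degenerate.

\begin{thm}
\label{thm:alb}
Let $X$ be a smooth projective irreducible variety over $\kbar$, and let
$G$ be a finite group acting on $X$ with $H^0(X,\Omega^i)^G = 0$ for all
$i \ge 1$. If $f$ is a morphism from $X$ to a totally degenerate abelian
variety then
\[ |G| \ge 2^{\dim f(X)}. \]
\end{thm}

Equality holds for $\{\pm 1\}^d$ acting on a product of $d$ elliptic
curves.

The use of holomorphic forms in problems of this kind goes back to
Mumford \cite{Mu}. Alzati and Pirola \cite{AP} used them to show that the
degree of irrationality of a variety exceeds its Albanese dimension.
Theorem~\ref{thm:alb} replaces this linear bound by an exponential one,
for Galois covers and under a degeneracy hypothesis. Quotients of abelian
varieties by finite groups, and rational curves on them, are studied in
\cite{KL}, \cite{IL}. Two of our steps adapt known ideas.
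Lemma~\ref{lem:trop} is a form of the theorem of Bieri and Groves
\cite{BG}, which Gubler \cite{Gu} extended to totally degenerate abelian
varieties. Our count of parameters follows the method used to bound
essential dimension in \cite{BRV}, \cite{KM}, \cite{LMMR}.

We prove Theorem~\ref{thm:alb} in Section~\ref{sec:forms}. In
Section~\ref{sec:par} we show that $C$ cannot be defined using fewer than
$q-1$ parameters over the $j$-line. These two results are combined in
Section~\ref{sec:mod} to prove Theorem~\ref{thm:main}. The applications
follow in Sections~\ref{sec:least} and~\ref{sec:sol}.

\section{Invariant forms}
\label{sec:forms}

In this section we prove Theorem~\ref{thm:alb}. The inequality comes from
the following lemma about real representations.

\begin{lem}
\label{lem:pos}
Let a finite group $G$ act linearly on $\R^N$, and let $T \subset \R^N$
be a subspace of dimension $d$. If every $G$-invariant alternating form
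of positive degree restricts to zero on $T$ then $|G| \ge 2^d$.
\end{lem}

\begin{proof}
We fix a $G$-invariant inner product and an orthonormal basis
$e_1, \ldots, e_d$ for $T$. For $g \in G$ let $M_g$ be the $d \times d$
matrix with entries $\langle e_a, g e_b \rangle$. For a non-empty subset
$I \subset \{1, \ldots, d\}$ let $e_I$ be the wedge product of the $e_a$
with $a \in I$. The alternating form
$w \mapsto \sum_g \langle e_I, g w \rangle$ is $G$-invariant, and so
vanishes at $w = e_I$. This says that the principal minors of the $M_g$
indexed by $I$ sum to zero. Since $\det(1+M_g)$ is $1$ plus the sum of
the principal minors of $M_g$, we obtain
\begin{equation}
\label{molien}
\sum_{g \in G} \det(1+M_g) = |G|.
\end{equation}
Each $M_g$ is a real matrix of operator norm at most $1$. Its real
eigenvalues are therefore at least $-1$, and the others occur in
conjugate pairs. So every term in~(\ref{molien}) is non-negative. The
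term with $g=1$ is $2^d$.
\end{proof}

It matters here that $T$ is real. The complex analogue fails for the
$(d+1)$st roots of unity acting on $\C^d$ as scalars. We use degeneration
to produce a real subspace.

Let $u_1, \ldots, u_N$ be the co-ordinates on $\Gm^N$. If
$\alpha = \sum c_{i_1 \ldots i_m} e^*_{i_1} \wedge \ldots \wedge
e^*_{i_m}$ is an alternating form on $\R^N$ then we put
\[ \alpha^{\log} = \sum c_{i_1 \ldots i_m}
\frac{du_{i_1}}{u_{i_1}} \wedge \ldots \wedge \frac{du_{i_m}}{u_{i_m}}. \]
We say that a differential form {\em vanishes on} a subvariety if its
pull-back to the smooth locus is zero.

\begin{lem}
\label{lem:trop}
Let $Z \subset \Gm^N$ be an irreducible complex variety of dimension $d$.
There is a subspace $T \subset \R^N$ of dimension $d$ such that
$\alpha|_T = 0$ whenever $\alpha^{\log}$ vanishes on $Z$.
\end{lem}

\begin{proof}
After renumbering, $u_1, \ldots, u_d$ is a transcendence basis for
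$\C(Z)$. We order $\Q^d$ lexicographically and let $\mathcal H$ be the
field of Hahn series $\sum_{m \in \Q^d} c_m u_1^{m_1} \cdots u_d^{m_d}$
with complex coefficients. It is algebraically closed, so we may embed
$\C(Z)$ in $\mathcal H$ over $\C(u_1, \ldots, u_d)$. Let
$v = (v_1, \ldots, v_d)$ be the valuation that takes a series to its
leading exponent, and let $D_a$ be the derivation
$u_a \partial/\partial u_a$, applied term by term. For
$h \in \mathcal H^\times$ the quotient $D_a h/h$ lies in the valuation
ring and has residue $v_a(h)$.

Let $T$ be spanned by the vectors $t_a = (v_a(u_1), \ldots, v_a(u_N))$
for $1 \le a \le d$. These are independent since $v_a(u_b) = \delta_{ab}$
for $b \le d$. If $\alpha^{\log}$ vanishes on $Z$ then we evaluate it on
$D_{a_1}, \ldots, D_{a_m}$ and pass to the residue field. The result is
$\alpha(t_{a_1}, \ldots, t_{a_m}) = 0$.
\end{proof}

\begin{ProofOf}{Theorem~\ref{thm:alb}}
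Let $f : X \to B$, and let $\mathcal B \to U$ have fibre $\Gm^r$ over
$o$. After shrinking $U$ we may choose a basis for the invariant relative
differentials on $\mathcal B$ that restricts over $o$ to
$du_1/u_1, \ldots, du_r/u_r$. Let $\mathcal A$ be the product over $U$ of
copies of $\mathcal B$ indexed by $G$, and $A$ its geometric generic
fibre. We let $G$ act by permuting the factors. Our choice for
$\mathcal B$ gives a basis $\omega_1, \ldots, \omega_N$ for the invariant
relative differentials on $\mathcal A$, where $N = r|G|$. This basis is
permuted by $G$, and we let $G$ act on $\R^N$ by the same permutations.
For an alternating form $\alpha$ on $\R^N$ we define $\alpha^\omega$ by
substituting $\omega_i$ for $e_i^*$. Its restriction to the fibre $\Gm^N$
over $o$ is $\alpha^{\log}$.

The morphism $X \to A$ given by $x \mapsto (f(g^{-1}x))_{g \in G}$ is
$G$-equivariant. Let $Z$ be its image, and put
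$d = \dim Z \ge \dim f(X)$. Let $\alpha$ be any $G$-invariant form of
positive degree. The pull-back of $\alpha^\omega$ to $X$ is regular and
$G$-invariant, and so is zero. As we are in characteristic zero it
follows that $\alpha^\omega$ vanishes on $Z$. This property is preserved
when $Z$ is translated, so we may suppose $0 \in Z$. Replacing $U$ by a
finite cover we may also suppose $Z$ is defined over $\C(U)$.

The closure $\mathcal Z$ of $Z$ in $\mathcal A$ has dimension $d+1$ and
contains the zero section. Its fibre over $o$ is therefore non-empty and
of pure dimension $d$. Let $Z_0 \subset \Gm^N$ be an irreducible
component of this fibre, and let $D$ be a prime divisor on the
normalisation $\mathcal Z'$ of $\mathcal Z$ that dominates $Z_0$. The
variety $\mathcal Z'$ is smooth at the generic point of $D$. Let $s$ be a
local parameter on $U$ at $o$.

Near the generic point of $Z_0$ we lift $\alpha^\omega$ to a regular form
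$\beta$ on $\mathcal A$, considered as a variety over $\C$. Since
$\alpha^\omega$ vanishes on $Z$ we have $\beta \wedge ds/s = 0$ on
$\mathcal Z'$. The residue of this form along $D$ is
$\pm \operatorname{ord}_D(s) \, \beta|_D$. So $\beta|_D = 0$, and hence
$\alpha^{\log}$ vanishes on $Z_0$.

The variety $Z_0$ does not depend on $\alpha$. Lemma~\ref{lem:trop} now
gives a subspace $T \subset \R^N$ of dimension $d$ to which
Lemma~\ref{lem:pos} applies.
\end{ProofOf}

We use the theorem in the following form.

\begin{cor}
\label{cor:alb}
Let $F$ be the function field of a unirational variety over $\kbar$, and
$L/F$ a finite Galois extension with group $G$. Let $B$ be totally
degenerate and $P \in B(L)$. If $\kbar(P)$ has transcendence degree $d$
over $\kbar$ then $|G| \ge 2^d$.
\end{cor}

\begin{proof}
Let $X$ be a smooth projective model for $L$ on which $G$ acts, and $Y$ a
smooth projective model for $F$. The point $P$ defines a morphism
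$X \to B$ with image of dimension $d$. A $G$-invariant regular form on
$X$ descends to a rational form on $Y$. The latter is regular, since in
characteristic zero a pole along a divisor survives in any finite
extension. As $Y$ is unirational it has no non-zero regular forms of
positive degree. So Theorem~\ref{thm:alb} applies.
\end{proof}

\section{Counting parameters}
\label{sec:par}

We begin by describing $C$ as a twist. Let $j \in K$ be the $j$-invariant
of $C$, let $k = \C(j)$, and let $E/k$ be the elliptic curve
\[ y^2 + xy = x^3 - \frac{36}{j-1728}\,x - \frac{1}{j-1728}. \]
It has invariant $j$ and multiplicative reduction at $j = \infty$. So its
powers are totally degenerate. It is classical (see \cite{Ig}) that
$\Gal(k(E[m])/k) = \SL_2(\Z/m\Z)$ for all $m$. Let $k_p$ be the subfield
of $k(E[p])$ fixed by $\pm 1$. Since $J$ is a quadratic twist of $E$ over
$K$ we have $K_p = K k_p$.

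We embed $E$ in $\PP^{n-1}$ using the divisor $n \cdot 0$. Its stabiliser
in $\PGL_n$ is $E[n] \rtimes \{\pm 1\}$, and over $\kbar$ every elliptic
normal curve with invariant $j$ is projectively equivalent to $E$.
Therefore $K$ is the function field over $k$ of
$\PGL_n/(E[n] \rtimes \{\pm 1\})$. We put
\[ S = \PGL_n/E[n] \quad \text{ and } \quad F = k(S). \]
Then $S$ is unirational and $[F:K]=2$. The generic fibre of
$\PGL_n \to S$ defines a class $\xi \in H^1(F,E[n])$, and over $F$ the
curve $C$ is the twist of $E$ by $\xi$. From now on $p$ and $q$ are as in
Theorem~\ref{thm:main}. We regard $E[q]$ as a direct summand of $E[n]$,
and write $\eta_q$ for the corresponding component of a class $\eta$.

For any field $R$ containing $k$ there is an obstruction map
\[ \Ob : H^1(R,E[n]) \to H^1(R,\PGL_n) \subset \Br(R). \]
We need the following facts; see \cite{CFOSS}, \cite{ON}, \cite{Za}. A
class in $H^1(R,E)$ has a lift with trivial obstruction if and only if
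the corresponding curve has an $R$-rational divisor of degree $n$.
Moreover
\begin{equation}
\label{quad}
\Ob(m\eta) = m^2 \Ob(\eta), \qquad
\Ob(\eta + \eta') = \Ob(\eta) + \Ob(\eta') + \eta \cup \eta',
\end{equation}
where the cup product is formed using the Weil pairing, suitably
normalised. If $A \subset E[q]$ is a cyclic submodule then $\Ob$ is
additive on $H^1(R,A)$. Since $q$ is odd it follows by~(\ref{quad}) that
\begin{equation}
\label{isot}
\Ob(H^1(R,A)) = 0.
\end{equation}

We also need a theorem of Karpenko.

\begin{thm}
\label{thm:kar}
Let $Y$ be the Severi--Brauer variety of a central division algebra of
prime power degree $q$ over a field $R$. If $R \subset R_1 \subset R(Y)$
and $R_1$ splits the algebra then $\trdeg_R R_1 = q-1$.
\end{thm}
\begin{proof}
See \cite[Theorem 2.1]{Ka} or \cite[Theorem 2.1]{KM}.
\end{proof}

\begin{prop}
\label{prop:par}
Let $k'$ be an algebraic extension of $k$. Suppose that
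$\xi_q \in H^1(k'(S),E[q])$ is the restriction of
$\xi_0 \in H^1(F_0,E[q])$, where $k' \subset F_0 \subset k'(S)$. Then
$\trdeg_{k'} F_0 \ge q-1$ in each of the following cases.
\begin{enumerate}
\item $\Gal(k'(E[q])/k') = \SL_2(\Z/q\Z)$.
\item $k' = \kbar$, $n = p$ and $\Ob(\xi_0) = 0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $d = \trdeg_{k'} F_0$. We first specialise. The class $\xi_0$ spreads
out to a torsor over a $d$-dimensional variety $T$ with function field
$F_0$. In case (ii) we shrink $T$ so that the associated $\PGL_n$-torsor
is trivial. On a dense open subset $S' \subset S_{k'}$ there is a
morphism to $T$ along which this torsor pulls back to the
$E[q]$-component of $\PGL_n \to S$.

Now let $R' \supset k'$ be a field and $\eta \in H^1(R',E[n])$ a class
with $\Ob(\eta) = 0$. Then $\eta$ is the fibre of $\PGL_n \to S$ over
some point of $S(R')$, and hence over every point in its
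$\PGL_n(R')$-orbit. This orbit is Zariski dense, so it meets $S'$. Taking
the image in $T$ we find that
\begin{itemize}
\item[($*$)] $\eta_q$ is the restriction of a class $\eta_0$ defined over
a field $R_0$ with $k' \subset R_0 \subset R'$ and
$\trdeg_{k'} R_0 \le d$. In case (ii) we have $\Ob(\eta_0) = 0$.
\end{itemize}

(i) Let $k'' \subset k'(E[q])$ be the field fixed by the upper triangular
unipotent matrices. Over $k''$ there is an exact sequence
\[ 0 \to A \to E[q] \to A' \to 0 \]
with $A \cong A' \cong \mu_q$. Its extension class is given by an element
$t$ of order $q$ in $k''^\times/(k''^\times)^q$. For a suitable choice of
$t$ the connecting map takes a Kummer class $a \in H^1(R,A')$ to the
class of the symbol algebra $(a,t)_q$.

Let $R = k''(a)$ where $a$ is an indeterminate. The algebra $(a,t)_q$ has
residue of order $q$ at $a=0$, and so is a division algebra. Let $Y$ be
its Severi--Brauer variety and $R' = R(Y)$. Over $R'$ the class of $a$
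lifts to $\eta \in H^1(R',E[q])$. The restriction of $\eta$ to the cyclic
extension $R'(\sqrt[q]{a})$ comes from $A$. So by~(\ref{isot}) this
extension splits $\Ob(\eta)$, and therefore $\Ob(\eta) = (a,b)_q$ for
some $b \in R'^\times$. The Weil pairing between $A$ and $A'$ is perfect.
By~(\ref{quad}) and~(\ref{isot}) we may thus add to $\eta$ an element of
$H^1(R',A)$ so as to make $\Ob(\eta) = 0$.

We apply ($*$) and let $R_1$ be the algebraic closure of $R_0 R$ in $R'$.
Then $\trdeg_R R_1 \le d$. The image of $\eta_0$ in $H^1(R_1,A')$ becomes
equal to $a$ over $R'$. Since $R_1$ is algebraically closed in $R'$ it is
already equal to $a$. So the class of $a$ lifts to $H^1(R_1,E[q])$, and
$R_1$ splits $(a,t)_q$. Theorem~\ref{thm:kar} gives $d \ge q-1$.

(ii) We identify $E[p]$ with $\mu_p \times \mu_p$. By~(\ref{quad})
and~(\ref{isot}) the obstruction of a pair of Kummer classes $a,b$ is a
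multiple of $(a,b)_p$ by an integer prime to $p$. Let $R = \kbar(a,b)$
where $a$ and $b$ are indeterminates. Let $Y$ be the Severi--Brauer
variety of the division algebra $(a,b)_p$ and $R' = R(Y)$. We apply ($*$)
to the class $\eta$ given by $a$ and $b$, and define $R_1$ as before.
Over $R_1$ the class $\eta_0$ is again given by $a$ and $b$. Since
$\Ob(\eta_0) = 0$ the field $R_1$ splits $(a,b)_p$, and
Theorem~\ref{thm:kar} gives $d \ge p-1$.
\end{proof}

\section{The modular equation}
\label{sec:mod}

In this section we prove Theorem~\ref{thm:main}. We write $c$ for the
image of $\xi_q$ in $H^1(F,E)$, and also for its restrictions to larger
fields. It is the $p$-primary part of the class of $C$. So it is split by
any extension of $F$ over which $C$ has a point. We repeatedly use that a
class of $p$-power order cannot be split by an extension of degree prime
to $p$ unless it is zero.

\begin{lem}
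\label{lem:desc}
Let $k'$ be an algebraic extension of $k$, and $F' = k'(S)$. Let $L'/F'$
be a finite Galois extension, with group $G'$, that splits $c$. Suppose
that $k'$ is algebraically closed in $L'$ and that $G'$ acts faithfully
on $E(L')$. Then there is a field $F_0$ with $k' \subset F_0 \subset F'$
such that
\begin{enumerate}
\item $|G'| \ge 2^d$ where $d = \trdeg_{k'} F_0$,
\item $c$ is the restriction of a class $c_0 \in H^1(F_0,E)[q]$ that is
split by an extension of degree $|G'|$,
\item $\xi_q$ is the restriction of a class in $H^1(F_0,E[q])$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L_0 \subset L'$ be the field generated over $k'$ by the co-ordinates
of all the points in $E(L')$. It is stable under $G'$, and the action on
it is faithful. We take for $F_0$ the fixed field.

(i) The field $L_0$ is finitely generated over $k'$, and so is generated
by a single point $P \in E^r(L')$ for some $r$. Since $k'$ is
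algebraically closed in $L'$ the extension $L'\kbar/\kbar(S)$ is Galois
with group $G'$. We apply Corollary~\ref{cor:alb} with $B = E^r$.

(ii) By the inflation-restriction sequence $c$ comes from a unique
element of $H^1(G',E(L')) = H^1(G',E(L_0))$, and this element is killed
by $q$. We let $c_0$ be its inflation to $H^1(F_0,E)$.

(iii) We lift $c_0$ to $\xi_0 \in H^1(F_0,E[q])$. Over $F'$ the
difference between $\xi_0$ and $\xi_q$ is the Kummer class of a point in
$E(F')$. Since $S$ is unirational we have $E(F') = E(k')$. So this
difference is defined over $k'$, and we subtract it from $\xi_0$.
\end{proof}

\begin{ProofOf}{Theorem~\ref{thm:main}}
Suppose that $L$ does not contain $K_p$. Then $\Gal(Lk_p/L)$ is a
non-trivial normal subgroup of the simple group $\PSL_2(\F_p)$, and so is
the whole group. The field $L' = LF$ has degree at most $2$ over $L$, and
so does not contain $k_p$ either.

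Let $k'$ be the algebraic closure of $k$ in $L'$. It is Galois over $k$,
since $L'/F$ is Galois and $k$ is algebraically closed in $F$. Thus
$\Gal(k'(E[q])/k')$ is a normal subgroup of $\SL_2(\Z/q\Z)$ with
non-trivial image in $\PSL_2(\F_p)$. For $p \ge 5$ no proper subgroup of
$\SL_2(\Z/q\Z)$ maps onto $\PSL_2(\F_p)$; see
\cite[Chapter IV, \S3.4]{Se}. Therefore
\begin{equation}
\label{full}
\Gal(k'(E[q])/k') = \SL_2(\Z/q\Z).
\end{equation}
In particular $E(L')$ has no points of order $p$.

Let $F' = k'(S)$ and $G' = \Gal(L'/F')$. We may view $G'$ as a subgroup
of $G$. We make two reductions, each replacing $L'$ by a smaller Galois
extension of $F'$ that still splits $c$. First we replace $L'$ by the
fixed field of $G' \cap O_{p'}(G)$. After this
$|G'| \le |G/O_{p'}(G)|$.

Next let $\Lambda = E(L') \otimes \Z_{(p)}$, and let $N$ be the kernel of
the action of $G'$ on $\Lambda$. Since $\Lambda$ is torsion free,
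\[ H^1(N,E(L')) \otimes \Z_{(p)} = H^1(N,\Lambda) = \Hom(N,\Lambda) = 0. \]
So the fixed field of $N$ splits $c$, and we replace $L'$ by this field.
This does not change $\Lambda$. Hence $G'$ now acts faithfully on
$E(L')$.

Lemma~\ref{lem:desc} gives a field of definition $F_0$ for $\xi_q$ whose
transcendence degree $d$ satisfies $2^d \le |G'|$. By~(\ref{full}) and
Proposition~\ref{prop:par}(i) we have $d \ge q-1$.
\end{ProofOf}

\section{The smallest splitting field}
\label{sec:least}

Throughout this section $n = p$. Theorem~\ref{thm:main} accounts for a
factor $|\PSL_2(\F_p)| = p(p^2-1)/2$ in the degree of a small splitting
field. The next two lemmas account for the remaining factors $p^2$
and~$2$.

\begin{lem}
\label{lem:p2}
Let $F' = \kbar(S)$, and let $L'/F'$ be a Galois extension, with group
$G'$, that splits $c$. If $|G'| < 2^{p-1}$ then $p^2$ divides $|G'|$.
\end{lem}

\begin{proof}
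Let $E'$ be any elliptic curve over $\kbar$. The group
$E'(F') = E'(\kbar)$ is divisible, and so
\begin{equation}
\label{inj}
H^1(F',E'[p]) \to H^1(F',E') \quad \text{is injective.}
\end{equation}
As $\PGL_p$ is irreducible, $\xi$ is a homomorphism from the absolute
Galois group of $F'$ {\em onto} $E[p]$. It follows by~(\ref{inj}) that
$\phi_* c \ne 0$ for every isogeny $\phi : E \to E'$ of degree $1$
or~$p$.

Suppose $p^2$ does not divide $|G'|$. Let $N$ be the kernel of the action
of $G'$ on the torsion free group $\Lambda = E(L')/E(\kbar)$. We claim
that $N$ has order prime to $p$. If not, let $\sigma \in N$ have order
$p$, and let $W$ be its fixed field. Over $W$ the class $c$ is
represented by a cocycle $\sigma \mapsto z$ where $z \in E(L')$ and
$\sum_{i=0}^{p-1} \sigma^i z = 0$. Then $pz = 0$ in $\Lambda$, so
$z \in E(\kbar)$, and hence $z \in E[p]$. If $\phi$ is the isogeny with
kernel $\langle z \rangle$ then $W$ splits $\phi_* c$. But $[W:F']$ is
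prime to $p$, and so $\phi_* c = 0$. This contradiction proves the claim.

The fixed field of $N$ therefore splits $c$. The points of $E$ over this
field have image in $\Lambda$ containing $|N| \Lambda$, and so $G'/N$
acts faithfully on them. We apply Lemma~\ref{lem:desc} to this field to
obtain $F_0$ and $c_0$. The index of $c_0$ divides both $p^2$ and $|G'|$,
and hence divides $p$. So $c_0$ lifts to a class
$\xi_0 \in H^1(F_0,E[p])$ with $\Ob(\xi_0) = 0$. By~(\ref{inj}) its
restriction to $F'$ is $\xi$. Proposition~\ref{prop:par}(ii) and
Lemma~\ref{lem:desc}(i) now show that $|G'| \ge 2^{p-1}$, contrary to our
hypothesis.
\end{proof}

\begin{lem}
\label{lem:odd}
The curve $C$ has no point over any Galois extension of $K_p$ of odd
degree.
\end{lem}

\begin{proof}
We first construct a particular curve with this property. Let
$\kappa'/\kappa$ be a Galois extension of fields containing $\C$, whose
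group $D$ is dihedral of order $2p$. We put $R = \kappa((s))$ and
$R' = \kappa'((s))$. Let $E'$ be the Tate curve $\Gm/s^{p\Z}$. We embed
$k$ in $\C((s))$ by sending $j$ to the $j$-invariant of $E'$. Since
$E'[p]$ is defined over $\C((s))$ this extends to an embedding of $k_p$.

The maps $u \mapsto su$ and $u \mapsto u^{-1}$ define an action of $D$ on
the curve $E'$, and this action preserves the divisor
$\sum_{i=0}^{p-1} (s^i)$. Twisting by $R'/R$ we obtain an elliptic normal
curve $C'$ of degree $p$ over $R$ with invariant $j$. Let $R_1/R$ be a
Galois extension of odd degree. Since $D$ has no non-trivial quotient of
odd order we have $\Gal(R_1R'/R_1) = D$. A point in $C'(R_1)$ would
therefore give $u \in (R_1R')^\times$ and $\sigma \in D$ with
$\sigma(u)/u \in s^{1 + p\Z}$. This is impossible, as $\sigma$ preserves
the valuation.

Now suppose $C$ has a point over a Galois extension of $K_p$ with group
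$G_1$ of odd order. Recall that $K_p$ is the function field over $k_p$ of
the homogeneous space parametrising curves with invariant $j$. Over a
dense open subset of this space we obtain a $G_1$-torsor together with a
map from it to the universal curve. The $\PGL_p(R)$-orbit of $C'$ is
Zariski dense, and so meets this open set. Specialising, we find a point
on $C'$ over a Galois extension of $R$ whose group is a subgroup of
$G_1$. We have just seen that there is no such point.
\end{proof}

\begin{ProofOf}{Theorem~\ref{thm:least}}
The flexes of $C$ form a torsor under $J[p]$. So they generate a Galois
splitting field whose degree is at most
$p^2 |\SL_2(\F_p)| = p^3(p^2-1)$.

Suppose $L$ is a Galois splitting field with $[L:K] < p^3(p^2-1)$. For
$p \ge 29$ we have $p^5 < 2^{p-1}$, and so Theorem~\ref{thm:main} shows
that $K_p \subset L$. Then $G_1 = \Gal(L/K_p)$ has order less than
$2p^2$. Since $K_p \subset \kbar(S)$ the Galois group of
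$L \cdot \kbar(S)$ over $\kbar(S)$ is a subgroup of $G_1$.
Lemma~\ref{lem:p2} shows that its order is divisible by $p^2$. Therefore
$|G_1| = p^2$, and this contradicts Lemma~\ref{lem:odd}.
\end{ProofOf}

\section{Soluble points}
\label{sec:sol}

We return to the case of general $n$. The following lemma combines
theorems of Gasch\"utz, P\'alfy and Wolf.

\begin{lem}
\label{lem:pw}
Let $G$ be a finite soluble group with $O_{p'}(G) = 1$, and let $P$ be
its largest normal $p$-subgroup. Then $|G| \le |P|^{13/4}$.
\end{lem}

\begin{proof}
The hypothesis shows that $P$ is the Fitting subgroup of $G$. So $G/P$
acts faithfully and completely reducibly on $P/\Phi(G)$, where $\Phi(G)$
is the Frattini subgroup; see \cite[Theorem 1.12]{MW}. A soluble group
acting in this way on a finite module $V$ has order at most $|V|^{9/4}$;
see \cite[Theorem 3.5]{MW}.
\end{proof}

\begin{ProofOf}{Theorem~\ref{thm:sol}}
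Let $G = \Gal(L/K)$. Since $\PSL_2(\F_p)$ is not soluble, $L$ cannot
contain $K_p$. So $G/O_{p'}(G)$ has order at least $2^{q-1}$ by
Theorem~\ref{thm:main}. We apply Lemma~\ref{lem:pw} to this quotient.
\end{ProofOf}

\begin{example}
Let $n = 125$. The flexes of $C$ are defined over a Galois extension of
degree dividing $24 \cdot 5^{13}$. This field contains the icosahedral
extension $K_5$. A Galois splitting field that does not contain $K_5$ has
degree at least $2^{124}$. If it is soluble then its degree is also
divisible by $5^{17}$.
\end{example}

\begin{rem}
Theorem~\ref{thm:alb} says nothing of substance about maps whose image is
a curve. So our method does not rule out a soluble point that is
assembled from a large number of maps to $E$ from soluble covers of the
line. A proof that $C$ has no soluble point would, it seems, have to
control the rational curves on quotients of $E^r$ by soluble groups.
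\end{rem}

\end{document}
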